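\documentclass[11pt]{article}

\usepackage{tgpagella}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\set}[2]{\lbrace #1 \mid #2 \rbrace}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\La}{\mathscr{L}}
\newcommand{\ElDiag}{\textnormal{ElDiag}}
\newcommand{\Th}{\textnormal{Th}}
\newcommand{\Ax}{\textnormal{Ax}}
\newcommand{\SSy}{\textnormal{SSy}}
\newcommand{\sd}{\textnormal{dpt}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem*{lemma*}{Lemma}

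\title{Extending partial truth predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For certain nonstandard cuts in countable recursively saturated models of $\PA$, Kossak and Wcisło constructed a truth predicate for the formulae with depth in the cut which has no extension satisfying $\CT^-$. We show that such a predicate exists exactly when the cut contains cofinally many terms of some coded $\omega$-sequence. We also determine which individual predicates extend. Our criteria cover all cuts in arithmetically saturated models, and all cuts not of the form $a-\omega$ in the remaining models. Finally, we show that one fixed formula defines a partial inductive truth predicate in every model of $\CT^-$ from any nonstandard parameter, and that the parameter cannot be eliminated.
\end{abstract}

\section{Introduction}

In 1981, Kotlarski, Krajewski and Lachlan showed that every countable recursively saturated model of $\PA$ carries a full satisfaction class \cite{kkl}, and Lachlan showed that no other countable nonstandard model does \cite{lachlan}. Every model has a unique truth predicate for the sentences of standard syntactic depth. The two theorems therefore tell us when that predicate extends to a full one, that is, to one satisfying the compositional theory $\CT^-$.

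Kossak and Wcisło \cite{kw} asked the same question about predicates given on the sentences with depth in a nonstandard cut $I$ of a countable recursively saturated model. They found a predicate with no full extension whenever $I$ is the supremum of an increasing coded $\omega$-sequence with nonstandard differences (\cite{kw}, Theorem 4). In the opposite direction, Wcisło \cite{collection} used a construction of Pakhomov to extend regular satisfaction classes from \emph{locally semiregular} cuts. For such a cut $I$, every sequence of nonstandard length has a nonstandard initial part whose terms in $I$ are bounded in $I$. His construction also preserves internal induction, which we do not consider here. Many cuts satisfy neither hypothesis, and neither theorem says which predicates extend when some do and some do not. These two problems are the main subject of this paper.

We solve the first one in Section 6. A nonstandard cut carries a non-extendable predicate if and only if it contains cofinally many terms of some coded $\omega$-sequence (Theorem \ref{th_cuts}). The sequence need not be monotone, it need not stay in the cut, and nothing is assumed about its differences.

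The second problem is treated in Sections 5 and 7. Apart from a class of cuts which we call exceptional, a predicate extends if and only if it realises the parts of coded types that lie in its domain (Theorem \ref{th_criterion}). For $I=\omega$, this amounts to the two theorems of 1981. Unless $I$ has the form $a+\omega$, it is even enough that every coded sequence of formulae has a coded sequence of witnesses. So on these cuts the obstruction found in \cite{kw} is the only one. Exceptional cuts occur precisely in the models which are not arithmetically saturated. Both criteria fail on each of them, and Theorem \ref{th_exceptional} gives a replacement. We leave one case open: we have no criterion for individual predicates on a cut $a-\omega$ in a model which is not arithmetically saturated.

The proofs use disjunctions with stopping conditions. In Section 3, we modify the Rank Lemma of \cite{kw} so that it produces a specific formula of maximal rank. In Section 4, we use this to sharpen the theorem of \cite{lw} and \cite{kw} that every nonstandard model of $\CT^-$ defines a partial inductive truth predicate from a suitable parameter. It turns out that every nonstandard parameter is suitable, and that in general some parameter is needed (Theorem \ref{th_inductive}).

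Our constructions combine the Henkin argument of \cite{kkl} with the compactness argument of Enayat and Visser \cite{ev}. We also draw on Abdul-Quader and Łełyk \cite{al}. Extending unpublished work of Schmerl, they determined which truth values can be prescribed for iterated disjunctions of a fixed sentence, and related this to arithmetic saturation.

\section{Preliminaries}

Throughout, $M$ is a nonstandard model of $\PA$ in the language $\{0,S,+,\times\}$. Background on models of $\PA$ can be found in \cite{kaye} and \cite{ks}. The primitive logical symbols are $=,\neg,\vee,\exists$. Unless another language is indicated, formulae and sentences are arithmetical ones in the sense of $M$. We use the following notation.

\begin{itemize}
\item $\num{a}$ is the numeral for $a$, and $\sd(\phi)$ is the syntactic depth of $\phi$. An \df{instance} of $\phi$ results from substituting numerals for all its free variables.
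\item A \df{cut} is a nonempty initial segment with no greatest element. We write $d>I$ for $d \notin I$. The cuts $\sup_{n\in\omega}(a+n)$ and, for nonstandard $a$, $\inf_{n \in \omega}(a-n)$ are denoted by $a+\omega$ and $a-\omega$.
\item For a set $X$ of formulae, $X \res I$ consists of its members with depth in $I$, and $X\res d$ of those with depth at most $d$.
\item For sentences, $\sigma \approx \tau$ means that they become identical when each maximal closed term is replaced by the numeral for its value. The \df{shape} of a sentence results from replacing each maximal closed term by $0$. The shape of a formula is the common shape of its instances.
\item A formula is \df{finitary} if it has a standard number of free variables. A set of finitary formulae is \df{closed} if it is closed under direct subformulae. The \df{closure} of a set is its least closed superset. $F_I$ is the set of finitary formulae with depth in $I$.
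\end{itemize}

\begin{definition}
A \df{truth predicate on} a cut $I$ is an $\approx$-invariant set $T$ of sentences with depth in $I$ such that the following hold whenever the sentence on the left has depth in $I$:
\begin{align*}
T(s=t) &\equiv s^{\circ}=t^{\circ}, & T\neg\sigma &\equiv \neg T\sigma,\\
T(\sigma\vee\tau) &\equiv T\sigma \vee T\tau, & T\exists v\phi &\equiv \exists a\ T\phi[\num{a}/v].
\end{align*}
Here $t^\circ$ is the value of the closed term $t$. The predicate is \df{full} if $I=M$, and \df{extendable} if it is contained in a full truth predicate.
\end{definition}

Invariance under $\approx$ is the regularity axiom of \cite{kw}. Thus truth predicates on $I$ are the interpretations of the theory $\CT^-\res I$ which contain nothing outside their domain, and full ones are the interpretations of $\CT^-$. The theory $\CT\res c$ consists of regularity, the compositional axioms up to depth $c$, and induction in the language with $T$. Given $T$, we say that $b$ satisfies $\phi(x)$ if $T\phi(\num{b})$. The words ``defines'', ``finitely satisfiable'' and ``realised'' are understood accordingly.

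An $\omega$-sequence $(s_n)$ is \df{coded} if it is the standard part of a sequence in $M$. We always fix a code, so that $s_n$ makes sense for all $n \in M$, with a default value beyond the length of the code. A set is \df{small} if it is empty or equal to $\set{s_n}{n\in\omega}$ for a coded sequence. Finite unions and definable images of small sets are small. So are the closure of a small set of finitary formulae and the set of finite sequences from a small set. We will often use two more facts without mention.
\begin{itemize}
\item A small set of nonstandard elements has a nonstandard lower bound. This follows by overspill.
\item Every function $\omega\to\omega$ computable from a member of the standard system $\SSy(M)$ is coded. Hence, if $(s_n)$ is coded and $B \subseteq \omega$ is c.e.\ in a member of $\SSy(M)$, then $\set{s_n}{n\in B}$ is small.
\end{itemize}

Recall that $\omega$ is \df{strong} in $M$ if $S\setminus\omega$ has a nonstandard lower bound for every small $S$. A recursively saturated model is arithmetically saturated if and only if $\omega$ is strong in it.

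\begin{definition}
A cut $I$ is \df{approachable} if $S\cap I$ is cofinal in $I$ for some small $S$. It is \df{coded from above} if $I=\set{x}{\forall k\in\omega\ x<d_k}$ for a strictly decreasing coded sequence $(d_k)$. It is \df{exceptional} if it is coded from above and $\omega$ is not strong.
\end{definition}

\begin{lemma}\label{lem_cuts}
Exceptional cuts are approachable. If $I$ is approachable and not exceptional, then every small set disjoint from $I$ has a strict lower bound $d>I$.
\end{lemma}

\begin{proof}
Let $I$ be coded from above by $(d_k)$, which decreases strictly up to some nonstandard $e$. The $d_k$ with $k\leq e$ nonstandard lie in $I$, and by overspill they are cofinal in $I$. If a small set $S$ has arbitrarily small nonstandard elements, then $\set{d_k}{k\in S, k\leq e}$ shows that $I$ is approachable. Conversely, let $S$ be small with $S\cap I$ cofinal in $I$. Then the image of $S$ under $s\mapsto \max\set{k\leq e}{k=0 \vee s<d_k}$ has arbitrarily small nonstandard elements, so $I$ is exceptional.

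Hence an approachable cut $I$ which is not exceptional is not coded from above. It is also proper, since small sets are bounded. If $(s_n)$ is coded and avoids $I$, then $I$ is therefore strictly smaller than the infimum of the sequence $\min_{n\leq k}s_n-k$.
\end{proof}

As in \cite{ev} and \cite{local}, it is convenient to split a truth predicate into separate relations. For a set $F$ of finitary formulae, let $\La_F$ be the ordinary first-order language consisting of the arithmetical symbols, constants for all elements of $M$, and a relation symbol $P_\phi$ for each $\phi\in F$. The symbol $P_\phi$ has one argument for each free variable of $\phi$. The theory $\Ax(F)$ consists of the universal closures of the following formulae.
\begin{itemize}
\item The \df{compositional axiom} of each $\phi\in F$. If $\phi$ is atomic, it says that $P_\phi(\bar x)$ holds iff the two terms of $\phi(\num{\bar x})$ have equal values. Otherwise it is $P_{\neg\psi}\equiv\neg P_\psi$, $P_{\psi\vee\eta}\equiv P_\psi\vee P_\eta$ or $P_{\exists v\psi}\equiv\exists y P_\psi$, with arguments matching the free variables.
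\item The \df{regularity axioms} $\phi(\num{\bar x})\approx\psi(\num{\bar y})\rightarrow (P_\phi(\bar x)\equiv P_\psi(\bar y))$ for $\phi,\psi\in F$. Such an axiom follows from $\ElDiag(M)$ if $\phi$ and $\psi$ have different shapes.
\end{itemize}
We write $\Ax$ for $\Ax(F_M)$. By the rule $P_\phi(\bar a)\equiv T\phi(\num{\bar a})$, truth predicates $T$ on $I$ correspond exactly to expansions $M_T$ of $M$ satisfying $\Ax(F_I)$.

We can also translate back. Let $\La_F$ use only even-numbered variables. Given an $\La_F$-formula $\theta$, we obtain $\theta^\sharp$ by replacing constants with numerals and each $P_\phi(\bar t)$ with
\[ \exists \bar y\,\big(\bar y=\bar t\wedge\exists\bar v\,(\bar v=\bar y\wedge\phi)\big). \]
Here $\bar v$ are the free variables of $\phi$, and $\bar y$ are the first odd-numbered variables not among $\bar v$. For a sentence $\sigma$, we let $P_\sigma^\sharp=\sigma$. The depth of $\theta^\sharp$ is in $I$ iff $\theta$ is an $\La_{F_I}$-formula. For such sentences, external induction shows that $T\theta^\sharp$ iff $M_T\models\theta$.

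We code $\La_F$-formulae in the natural way by elements of $M$, so that we may speak of small theories. A \df{small language} is obtained from $\La_F$, with $F$ small and closed, by keeping only the constants from a small superset of $F$. Since $\SSy(M)$ is a Scott set, in a small language every small theory has a small set of consequences, and every consistent small theory has a small completion. If $M$ is recursively saturated, then it is $\SSy(M)$-saturated. In that case the part of $\ElDiag(M)$ in a small language is small, and every small finitely satisfiable set of $\La_\emptyset$-formulae in finitely many variables is realised.

The following two lemmas adapt the arguments of \cite{ev} and \cite{kkl}, respectively. They are proved in the appendix.

\begin{lemma}\label{lem_ev}
Let $F$ be closed. Every $\La_F$-theory consistent with $\ElDiag(M)+\Ax(F)$ is consistent with $\ElDiag(M)+\Ax$.
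\end{lemma}

\begin{lemma}\label{lem_henkin}
Let $M$ be countable and let $D\subseteq E$ be closed, where $D$ contains all finitary formulae which have the shape of one of its members. Let $\M$ be an $\La_D$-expansion of $M$ satisfying $\Ax(D)$. Assume:
\begin{itemize}
\item[$(*)$] If $F$ is the closure of a finite subset of $E$, $p(x)$ is a small set of $\La_F$-formulae, and $p\cap\La_D$ is finitely satisfiable in $\M$, then $p\cap\La_D$ is realised in $\M$.
\end{itemize}
Then $\M$ expands to a model of $\Ax(E)$. The expansion can be chosen to satisfy any given $\La_E$-sentence consistent with $\Th(\M)+\Ax$.
\end{lemma}

For $D=\emptyset$, condition $(*)$ follows from recursive saturation, and we recover the theorem of \cite{kkl}.

\section{A uniform Rank Lemma}

For sentences $\alpha_i$ and formulae $\beta_i$, the \df{disjunction with stopping condition} $\bigvee_{i=0}^{e,\alpha}\beta_i$ is
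\[ (\alpha_0\wedge\beta_0)\vee\Big(\neg\alpha_0\wedge\big((\alpha_1\wedge\beta_1)\vee(\neg\alpha_1\wedge\ldots(\alpha_e\wedge\beta_e)\ldots)\big)\Big). \]
This is the construction from \cite{kw} without a redundant conjunct. If $k\leq e$ is standard and least such that $T\alpha_k$, then the disjunction defines the same set as $\beta_k$, as we see by unfolding $k+1$ levels (\cite{kw}, Theorem 1).

The Rank Lemma of \cite{kw} gives a sequence of formulae whose ranks grow until they become infinite. After that the disjunction does not stop at a standard place, and the rank may drop again. So we do not know which term of the sequence is the good one. To prevent the drop, we will use a second disjunction only as a switch between the old formula and the new one. If the switch does not stop at a standard place, both formulae are good and its truth value does not matter.

Let $T$ be a truth predicate on $I$. Suppose that formulae $\beta_i(x)$ and sentences $\alpha_i[\psi]$ are given by definable functions of $i$ and of a formula $\psi(x)$. Suppose also that for standard $i$ and $\sd(\psi)\in I$, the sentence $\alpha_i[\psi]$ has depth in $I$ and its truth value depends only on the set defined by $\psi$. The \df{rank} $r(\psi)$ is the least standard $i$ with $T\alpha_i[\psi]$, or $\infty$ if there is none. Given $e\in M$, let $\gamma_0=\beta_0$ and
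\begin{gather*}
\delta_j=\bigvee_{i=0}^{e,\alpha[\gamma_j]}\beta_i, \qquad
\epsilon_j=\bigvee_{i=0}^{e,\ \alpha[\gamma_j]\vee\alpha[\delta_j]}\alpha_i[\gamma_j],\\
\gamma_{j+1}=(\epsilon_j\wedge\delta_j)\vee(\neg\epsilon_j\wedge\gamma_j).
\end{gather*}
We write $\gamma^e$ for $\gamma_e$. It is a definable function of $e$.

\begin{lemma}[Uniform Rank Lemma]\label{lem_rank}
Let $e$ be nonstandard, let $\sd(\gamma^e)\in I$, and let $r(\beta_i)>i$ for all standard $i$. Then $r(\gamma^e)=\infty$.
\end{lemma}

\begin{proof}
Let $j<e$. Since $\epsilon_j$ is a sentence, $\gamma_{j+1}$ defines the same set as $\delta_j$ if $T\epsilon_j$, and the same set as $\gamma_j$ otherwise.

If $r(\gamma_j)=i<\infty$, then $r(\delta_j)=r(\beta_i)>i$. So $\epsilon_j$ stops at $i$ and is true, and $r(\gamma_{j+1})>i$. If $r(\gamma_j)=\infty$ and $r(\delta_j)=i<\infty$, then $\epsilon_j$ stops at $i$ and is false, so $r(\gamma_{j+1})=\infty$. If both ranks are infinite, then so is $r(\gamma_{j+1})$.

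Thus if $r(\gamma_e)$ were finite, $r(\gamma_e)>r(\gamma_{e-1})>\ldots$ would be an infinite descending sequence of natural numbers.
\end{proof}

As a first application, we obtain a uniform version of Smith's strengthening of Lachlan's theorem (\cite{smith}, Theorem 2.19).

\begin{lemma}\label{lem_smith}
There are a standard $K$ and a definable function with the following property. To elements $u,e$ and a code of a sequence $p=(\theta_i(x))_{i\in\omega}$ of formulae of depth at most $u$, it assigns a formula $\gamma^e_p(x)$ of depth at most $u+K(e+1)^2$. If $e$ is nonstandard, $u+K(e+1)^2\in I$, and $p$ is finitely satisfiable under a truth predicate on $I$, then $\gamma^e_p$ defines a nonempty set of realisations of $p$.
\end{lemma}

\begin{proof}
Replace each term of the code which is not a formula in $x$ of depth at most $u$ by $x=x$. Apply Lemma \ref{lem_rank} to
\[ \beta_i=\bigwedge_{n\leq i}\theta_n,\qquad \alpha_i[\psi]=\neg\exists x\,\psi\ \vee\ \exists x\,(\psi\wedge\neg\theta_i). \]
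The $\beta_i$ with $i\leq e$ have depth $u+O(e)$, and each of the $e$ steps adds $O(e+1)$.
\end{proof}

\begin{corollary}\label{cor_full}
Let $T$ be a full truth predicate.
\begin{enumerate}
\item Every small finitely satisfiable set of formulae $\phi(x)$ is realised.
\item For every coded sequence $(\phi_n(x))$ there is a coded sequence $(b_n)$ such that $T\exists x\phi_n$ implies $T\phi_n(\num{b_n})$ for all $n \in \omega$.
\item For every coded sequence of sentences $(\sigma_n)$, the set $\set{n\in\omega}{T\sigma_n}$ is in $\SSy(M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first item is Smith's theorem and follows from Lemma \ref{lem_smith}. For the second, apply it to the formulae saying ``if $\exists x \phi_n$, then the $n$-th term of $x$ satisfies $\phi_n$''. For the third, which appears in \cite{al}, apply it to the formulae $\num{n}\in x\equiv\sigma_n$.
\end{proof}

\section{Uniform definability of partial inductive truth predicates}

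In this section, we sharpen Theorem 3 of \cite{kw}.

\begin{theorem}\label{th_inductive}
\
\begin{enumerate}
\item There is a formula $\tau(x,y)$ such that for every $(M,T)\models\CT^-$ and every nonstandard $e\in M$, the set $T'$ defined in $(M,T)$ by $\tau(x,e)$ satisfies $(M,T')\models\CT\res c$ for some nonstandard $c$.
\item There is a nonstandard $(M,T)\models\CT^-$ with $M\equiv\N$ in which no set definable without parameters is both inductive and correct about all standard sentences.
\end{enumerate}
\end{theorem}

If $M\not\equiv\N$, then $M$ has a definable nonstandard element, so by the first part no parameter is needed. The second part implies that the inductive disquotational theories $\textnormal{TB}$ and $\textnormal{UTB}$ are not relatively truth definable in $\CT^-$ in the sense of Fujimoto \cite{fujimoto}.

\begin{proof}[Proof of the first part]
Let $U$ consist of induction in the language with a truth predicate, regularity and, for each standard $n$, the compositional axioms up to depth $n$. Enumerate $U$ primitive recursively so that its $i$-th axiom involves no depth above $i$. Let $\alpha_i[\psi]$ be the negation of the $i$-th axiom, with $\psi$ substituted for the predicate as in the translation $\sharp$. Let $\beta_i$ be the usual arithmetical definition of the set of true sentences of depth at most $i$.

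Then $r(\beta_i)>i$ for standard $i$. Put $\tau(x,y):=T\gamma^y(\num{x})$. By Lemma \ref{lem_rank}, $(M,T')\models U$. By overspill in $(M,T')$, the compositional axioms hold up to a nonstandard depth.
\end{proof}

For the second part, we will take a generic truth predicate. For countable $M$, the full truth predicates form a $G_\delta$ subset of $2^M$, and hence a Polish space. The sets $[\sigma]=\set{T}{\sigma\in T}$ form a basis, and automorphisms of $M$ act by homeomorphisms.

\begin{lemma}\label{lem_move}
Let $M\equiv\N$ be countable and recursively saturated, let $[\sigma]\neq\emptyset$, and let $b$ be nonstandard. Then $M$ has an automorphism $g$ with $g(b)\neq b$ and $[\sigma]\cap[g(\sigma)]\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $q(x)$ be the set of arithmetical consequences of $\CT^-$ together with ``$x$ is a sentence and $T(x)$''. By resplendence, an element of a countable recursively saturated model realises $q$ iff it belongs to a full truth predicate on that model.

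The type $t(x,y)$ of $(\sigma,b)$ is finitely satisfied by standard numbers. So, by compactness, some countable recursively saturated $N\succ M$ contains a realisation $(\sigma',b')$ of $t$ from which no nonstandard element of $M$ is definable. In particular, $b'\neq b$.

Work over $N$. Let $F$ and $F'$ be the unions of $F_\omega$ with the closures of $\{\sigma\}$ and $\{\sigma'\}$, respectively. The nonstandard depths occurring in $F$ lie in $M$. Those occurring in $F'$ are definable from $\sigma'$, so they do not. Thus $F\cap F'=F_\omega$, and $\Ax(F\cup F')$ follows from $\ElDiag(N)+\Ax(F)+\Ax(F')$.

The theory $\ElDiag(N)+\Ax(F_\omega)$ is complete, since it defines each of its relation symbols explicitly. Both $\sigma$ and $\sigma'$ realise $q$, so this theory is consistent with $\Ax(F)+P_\sigma$ and with $\Ax(F')+P_{\sigma'}$. By Robinson's joint consistency theorem, it is consistent with their union. By Lemmas \ref{lem_ev} and \ref{lem_henkin}, some full truth predicate on $N$ contains $\sigma\wedge\sigma'$.

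It follows that the small set $t(x,y)\cup q(\sigma\wedge x)\cup\{y\neq b\}$ is finitely satisfiable in $M$, and so is realised there. Since $M$ is homogeneous, some automorphism sends $(\sigma,b)$ to a realisation.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{th_inductive}]
By the low basis theorem \cite{js}, $\Th(\N)+U$ has a countable nonstandard model whose elementary diagram is low relative to $\Th(\N)$. Its arithmetical part $M$ is recursively saturated by overspill, and $\SSy(M)$ does not contain the Turing jump of $\Th(\N)$.

Fix a formula $\vartheta(x)$ in the language of $\CT^-$ and a nonstandard $b$. Let $Y$ be the Borel set of those $T$ for which $\vartheta$ defines $\{b\}$ in $(M,T)$. If $Y$ is not meagre, it is comeagre in some nonempty $[\sigma]$. For $g$ as in Lemma \ref{lem_move}, both $Y$ and $gY$ are then comeagre in $[\sigma]\cap[g(\sigma)]$. But they are disjoint, since $g(b)\neq b$. So all these countably many sets $Y$ are meagre, and there is a $T$ such that $(M,T)$ has no definable nonstandard elements.

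Suppose that $T'$ is inductive, correct about standard sentences, and definable in $(M,T)$ without parameters. Least witnesses in $(M,T')$ of formulae with standard parameters are definable, and hence standard. So $(\N,T'\cap\omega)\prec(M,T')$. The jump of $\Th(\N)$ is definable in $(\N,T'\cap\omega)$, so it is the standard part of a set definable in $(M,T')$. By induction it is coded in $M$, a contradiction.
\end{proof}

\section{Extendable partial truth predicates}

We now turn to the extension problem. Corollary \ref{cor_full} suggests two conditions.

\begin{definition}
Let $T$ be a truth predicate on $I$.
\begin{itemize}
\item $T$ is \df{saturated} if for every small set $p$ of formulae $\phi(x)$, the set $p\res I$ is realised whenever it is finitely satisfiable.
\item $T$ has \df{coded witnesses} if for every coded sequence $(\phi_n(x))$ there is a coded sequence $(b_n)$ such that $T\exists x\phi_n$ implies $T\phi_n(\num{b_n})$ for all $n\in\omega$ with $\sd(\phi_n)\in I$.
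\end{itemize}
\end{definition}

Notice that $p\res I$ need not be small. The predicate constructed in \cite{kw} has no coded witnesses, because under it a coded sequence of formulae defines a sequence of elements descending to $\omega$.

\begin{theorem}\label{th_criterion}
Let $M$ be countable, let $I$ be a cut which is not exceptional, and let $T$ be a truth predicate on $I$. Then $T$ is extendable iff it is saturated. If $I$ is not of the form $a+\omega$, then $T$ is extendable iff it has coded witnesses.
\end{theorem}

We first dispose of the types which stay away from the top of the cut.

\begin{lemma}\label{lem_bounded}
Let $T$ be a truth predicate on a cut $I$ not of the form $a+\omega$. If $p$ is small, $p\res I$ is finitely satisfiable, and $p\res I=p\res u$ for some $u\in I$, then $p\res I$ is realised.
\end{lemma}

\begin{proof}
The set $p\res u$ is small. Since $I\neq u+\omega$, there is a nonstandard $e$ with $u+K(e+1)^2\in I$. Apply Lemma \ref{lem_smith}.
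\end{proof}

\begin{proof}[Proof of Theorem \ref{th_criterion}]
If $T$ is saturated, apply Lemma \ref{lem_henkin} to $\M=M_T$, $D=F_I$ and $E=F_M$. Condition $(*)$ holds because $(p\cap\La_D)^\sharp=p^\sharp\res I$. So $T$ is extendable. If $T$ is extendable, then it has coded witnesses by Corollary \ref{cor_full}.

It remains to derive saturation, first from extendability and then from coded witnesses. Let $p=\set{\theta_n}{n\in\omega}$ be small with $p\res I$ finitely satisfiable. Put
\[ a_n=\sd(\theta_n),\qquad A=\set{n\in\omega}{a_n\in I}. \]
If $\set{a_n}{n\in A}$ is bounded in $I$, then $p\res I$ is small. It is realised by Corollary \ref{cor_full} in the first case, and by Lemma \ref{lem_bounded} in the second. So assume that this set is cofinal in $I$. Then the second part of Lemma \ref{lem_cuts} applies to $I$.

Suppose that $T'\supseteq T$ is full. By Corollary \ref{cor_full}, the family of finite $X\subseteq\omega$ for which $\set{\theta_n}{n\in X}$ is not satisfiable under $T'$ belongs to $\SSy(M)$. The corresponding numbers $\max_{n\in X}a_n$ form a small set disjoint from $I$. Let $d>I$ be a strict lower bound for it. Then $p\res d$ is small and finitely satisfiable under $T'$, so it is realised. It contains $p\res I$.

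Now suppose that $T$ has coded witnesses and that $I$ is not of the form $a+\omega$. Taking witnesses for $(x=1\wedge\sigma_n)\vee(x=0\wedge\neg\sigma_n)$, we get:
\begin{itemize}
\item[$(\dagger)$] For every coded sequence of sentences $(\sigma_n)$ there is $C\in\SSy(M)$ such that $n\in C\equiv T\sigma_n$ whenever $\sd(\sigma_n)\in I$.
\end{itemize}

\emph{Step 1. There is a coded sequence $(c_k)$ with $T\theta_n(\num{c_k})$ for all $n\in A$ and all standard $k\geq n$.} Take coded witnesses $w_X$ for the formulae $\bigwedge_{n\in X}\theta_n$, where $X\subseteq\omega$ is finite. By $(\dagger)$, take $C \in \SSy(M)$ such that $(n,X)\in C\equiv T\theta_n(\num{w_X})$ for $n\in A$. Given $k$, consider those sets $X$ of the form $\set{n\leq k}{a_n<u}$ for which $(n,X)\in C$ for all $n\in X$. They form a chain, and $A\cap[0,k]$ is one of them. Let $X_k$ be the largest and let $c_k=w_{X_k}$. The map $k\mapsto X_k$ is computable from a member of $\SSy(M)$, so $(c_k)$ is as required.

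Let $\rho_n(x)$ be the translation of $\forall k\,(n\leq k\leq x\rightarrow P_{\theta_n}(c_k))$. For $n\in A$, it defines an initial segment $J_n\supseteq\omega$. It suffices to find a nonstandard $k\in\bigcap_{n\in A}J_n$, since then $c_k$ realises $p\res I$.

\emph{Step 2. Some small set $B$ meets $J_n\setminus\omega$ for every $n\in A$.} Let $p_n$ consist of the formulae $\rho_n(x)\wedge x>\num{i}$, $i\in\omega$. Their depth is at most $u_n=a_n+k_0$ for a fixed standard $k_0$, and $p_n$ is finitely satisfiable for $n\in A$. For $n,l\in\omega$, let $e(n,l)$ be the largest $e$ with $u_n+K(e+1)^2\leq a_l$, or $0$ if there is none. Let $B=\set{b_m}{m\in\omega}$ be the range of a coded sequence of witnesses for the formulae $\gamma^{e(n,l)}_{p_n}$. For each $n\in A$, there is $l\in A$ with $a_l-a_n$ positive and nonstandard, because $I\neq a_n+\omega$. Then $e(n,l)$ is nonstandard, and by Lemma \ref{lem_smith} the corresponding witness realises $p_n$.

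\emph{Step 3. The intersection of the $J_n$, $n \in A$, has a nonstandard element.} We may assume that no nonstandard $b_m$ lies in it. By $(\dagger)$, take $C' \in \SSy(M)$ such that $(n,m)\in C'\equiv b_m\in J_n$ for $n\in A$. The set of $m$ with $b_m$ standard is c.e.\ in a member of $\SSy(M)$. Therefore
\[ \set{a_n}{(n,m)\notin C'\textnormal{ for some }m\textnormal{ with }b_m\in\omega} \]
is small. It is disjoint from $I$, so it has a strict lower bound $d>I$. By the choice of $d$ and by our assumption, $b_m$ is nonstandard iff there is $n \in \omega$ with $a_n\leq d$ and $(n,m)\notin C'$. Hence $B\setminus\omega$ is small, and it has a nonstandard lower bound. By Step 2, this bound lies in every $J_n$ with $n\in A$.
\end{proof}

\begin{remark}
Countability cannot be dropped even for $I=\omega$. There are recursively saturated rather classless models, and they have no full truth predicate \cite{smith}.
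\end{remark}

\section{Non-extendable partial truth predicates}

We can now identify all cuts for which the conclusion of Theorem 4 of \cite{kw} holds.

\begin{theorem}\label{th_cuts}
Let $M$ be countable and recursively saturated, and let $I\neq\omega$ be a cut. If $I$ is approachable, then there are $2^{\aleph_0}$ truth predicates on $I$ which are not extendable. If $I$ is not approachable, then every truth predicate on $I$ is extendable.
\end{theorem}

Locally semiregular cuts are not approachable. The converse fails: by the proof of Lemma \ref{lem_cuts}, if $\omega$ is strong, then a cut coded from above has neither property.

To obtain non-extendable predicates, we will prescribe the truth values of a coded sequence of sentences so that they do not form a coded set. This is possible as long as each single formula with depth in $I$ involves only a coded part of the prescription. The next lemma is a variant of a construction from \cite{al}.

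\begin{lemma}\label{lem_prescribe}
Let $M$ be countable and recursively saturated. Let $H\subseteq F_I$ be a closed set of sentences, each of which is a disjunction and is its own shape. Let $h:H\to\{0,1\}$ satisfy $h(\sigma\vee\tau)=\max(h(\sigma),h(\tau))$. Suppose that whenever $F$ is the closure of a finite subset of $F_I$ and $j \in \{0,1\}$, the members of $F$ with shape in $h^{-1}(j)$ form a small set. Then there is a truth predicate $T$ on $I$ with $T\cap H=h^{-1}(1)$.
\end{lemma}

\begin{proof}
Let $D$ consist of the finitary formulae with shape in $H$. For $\phi\in D$, let $P_\phi$ be the total relation if $h$ gives the shape of $\phi$ the value $1$, and the empty relation otherwise. This yields a model $\M$ of $\Ax(D)$. Let $E=F_I$ and let $p$ be as in $(*)$. Replace each atomic formula $P_\phi(\bar t)$ in $p\cap\La_D$ by $0=0$ or its negation, as appropriate. By assumption, this gives a small set of $\La_\emptyset$-formulae, which is equivalent in $\M$ to $p\cap\La_D$. So $(*)$ follows from recursive saturation, and Lemma \ref{lem_henkin} applies.
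\end{proof}

\begin{proof}[Proof of Theorem \ref{th_cuts}]
A cut which is not approachable is neither exceptional nor of the form $a+\omega$. Every truth predicate on it is saturated by Lemma \ref{lem_bounded}, and hence extendable by Theorem \ref{th_criterion}.

Let $I$ be approachable. We will find a coded sequence of sentences $(\sigma_i)$ and indices $i_n \in \omega$ such that for every $z\in2^\omega$, some truth predicate $T_z$ on $I$ contains $\sigma_{i_n}$ exactly when $z(n)=1$. This suffices. If $T'\supseteq T_z$ is full, then $z$ is determined by $\set{i}{T'\sigma_i}$, which belongs to the countable set $\SSy(M)$. So only countably many $T_z$ are extendable.

\emph{Case 1: $I$ is not of the form $a+\omega$.} Let $\eta_0$ be $0=0$ and let $\eta_{b+1}=\eta_b\vee\eta_b$, so that $\sd(\eta_b)=b$. Let $(s_i)$ be a coded sequence with cofinally many terms in $I$, and put $\sigma_i=\eta_{s_i}$. Choose $i_n$ so that the elements $u_n=s_{i_n}$ are nonstandard, increasing and cofinal in $I$, with nonstandard differences. Put
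\[ H=\set{\eta_{u_n-k}}{n,k\in\omega},\qquad h(\eta_{u_n-k})=z(n). \]
The depths in the closure of a finite subset of $F_I$ are bounded in $I$. So only finitely many $n$ are relevant to it, and Lemma \ref{lem_prescribe} applies.

\emph{Case 2: $I=a+\omega$ with $a$ nonstandard.} Now one formula may involve infinitely many of our sentences. We use wide trees, so that it cannot involve much of all of them.

Fix a nonstandard $l$ with $3l\leq a$. For a binary word $u \in M$ of length $2l$, let $\lambda_u$ be obtained by prefixing $0=0$ with $2l$ operators, each $\neg$ or $\exists v_0$ according to the letters of $u$, and then with $a-3l$ negations. For shorter words, let $\lambda_u=\lambda_{u0}\vee\lambda_{u1}$. Let $u_i$ be the $i$-th word of length $l$. For $i\in\omega$ and $w\in2^{<\omega}$, put $\tau_{i,w}=\lambda_{u_iw}$. These sentences are pairwise distinct, they are their own shapes, and
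\[ \tau_{i,w}=\tau_{i,w0}\vee\tau_{i,w1},\qquad \sd(\tau_{i,w})=a-|w|. \]
Let $H$ be the set of all $\tau_{i,w}$, and let $\sigma_i=\tau_{i,\emptyset}$.

For a closed set $F$, let $O_i(F)\subseteq2^\omega$ be the set of branches passing through some $w$ for which $\tau_{i,w}$ is the shape of a member of $F$. Let $\mu$ be the uniform measure on $2^\omega$. We claim that if $F$ is the closure of a formula $\psi$ of depth at most $a+m$, with $m\in\omega$, then
\[ \sum_{i\in\omega}\mu(O_i(F))\leq2^m. \]
Consider the nodes at standard distance from the root of the syntactic tree of $\psi$ which have shape in $H$ and have no ancestor with shape in $H$. They form an antichain in a tree with at most binary branching. So their distances $k$ from the root satisfy Kraft's inequality $\sum2^{-k}\leq1$. If such a node has shape $\tau_{i,w}$, then $k+a-|w|\leq a+m$. It therefore contributes to $O_i(F)$ a set of measure $2^{-|w|}\leq2^{m-k}$. Its descendants contribute only subsets of that set. This proves the claim.

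Enumerate $F_I$ in order type $\omega$, and let $G_n$ be the closure of its first $n$ members. By the claim, $\sum_i\mu(O_i(G_n))$ is finite. So we can choose $i_0<i_1<\ldots$ with $\mu(O_{i_n}(G_n))<1$. The set $O_{i_n}(G_n)$ is effectively open relative to a member of $\SSy(M)$. Since $\SSy(M)$ is a Scott set, it contains a branch $\pi_n\notin O_{i_n}(G_n)$. Let $h(\tau_{i,w})=1$ iff for some $n$ we have $i=i_n$, $z(n)=1$, and $w$ is an initial segment of $\pi_n$.

This function respects disjunctions. If $\tau_{i_n,w}$ has value $1$ and is the shape of a member of $G_k$, then $n<k$. So on such shapes $h$ is computable from $\pi_0,\ldots,\pi_{k-1}$, and Lemma \ref{lem_prescribe} applies.
\end{proof}

\begin{corollary}
Let $M$ be countable and recursively saturated, and let $I$ be a cut not of the form $a-\omega$. A truth predicate on $I$ which extends to some larger cut is extendable.
\end{corollary}

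\begin{proof}
Let $J$ be the larger cut. By assumption, $J\setminus I$ contains an interval of nonstandard length. By the pigeonhole principle in $M$, every interval of nonstandard length has a subinterval of nonstandard length which misses a given small set. Choose nested intervals $[x_n,y_n]\subseteq J\setminus I$ with $x_n<x_{n+1}$ such that the $n$-th interval misses the $n$-th small set. The cut $\sup_n x_n$ lies between $I$ and $J$ and is not approachable. Restrict the extension to this cut and apply Theorem \ref{th_cuts}.
\end{proof}

\section{Exceptional cuts}

In this section, $M$ is countable and recursively saturated, and $I$ is an exceptional cut, coded from above by $(d_k)$. We first show that the hypothesis on the cut in Theorem \ref{th_criterion} is necessary.

\begin{proposition}\label{prop_fail}
No truth predicate on $I$ is saturated. Some truth predicate on $I$ has coded witnesses and is not extendable.
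\end{proposition}

For the first claim, take a small $S$ with $S\cap I$ cofinal in $I$. Let $p$ consist of the formulae $x<\num{d_k}$ for $k\in\omega$ and $x>\num{s}\wedge(\eta_s\vee\neg\eta_s)$ for $s\in S$. Then $p\res I$ is finitely satisfiable and omitted. The second claim is proved in the appendix. Since restrictions of full truth predicates are extendable, we obtain the following.

\begin{corollary}
For countable recursively saturated $M$, the following are equivalent.
\begin{enumerate}
\item $M$ is arithmetically saturated.
\item On every cut, the extendable predicates are exactly the saturated ones.
\item On every cut not of the form $a+\omega$, they are exactly those with coded witnesses.
\end{enumerate}
\end{corollary}

The difficulty is that a coded sequence of sentences of depths $d_k$ enters the domain of $T$ at nonstandard indices. We will see that the truth values at those indices constrain the truth values at standard ones. A correct criterion has to take them into account.

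Let us say that a property holds for \df{almost all} $n\in M$ if for every small $S$ there is a nonstandard $e$ such that it holds for all $n\in S$ below $e$. Such properties are closed under conjunction. They hold for all standard $n$ and, since $\omega$ is not strong, for arbitrarily small nonstandard $n$. If $Q(n)$ holds for almost all $n$ and a definable function $g$ maps $\omega$ into $\omega$, then $Q(g(n))$ holds for almost all $n$. To see this, apply the definition to $g[S]$ and use overspill.

\begin{definition}
Let $T$ be a truth predicate on $I$. A small set of sentences with a coded enumeration $(\sigma_n)$ is \df{almost true} if for almost all $n$, $\sd(\sigma_n)\in I$ implies $T\sigma_n$. The empty set is also almost true. A sentence is \df{valid} if it belongs to all full truth predicates on $M$.
\end{definition}

By Lemma \ref{lem_henkin}, $\sigma$ is valid iff $\ElDiag(M)+\Ax\vdash P_\sigma$. Any coded enumeration of a subset of $\set{\sigma_n}{n\in\omega}$ agrees, up to a nonstandard index, with $(\sigma_{g(n)})$ for some $g$ as above. So the definition does not depend on the enumeration, and small subsets of almost true sets are almost true. Finite unions of almost true sets are almost true. By overspill, so is any small set of sentences whose depths all exceed some $d>I$. Finally, if $\Sigma$ is almost true, then $\Sigma\res I\subseteq T$.

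\begin{theorem}\label{th_exceptional}
Suppose that the exceptional cut $I$ is not of the form $a-\omega$. A truth predicate $T$ on $I$ is extendable iff both of the following hold.
\begin{enumerate}
\item[(a)] Every small set of valid sentences is almost true.
\item[(b)] If $p(x)$ is small and the set of sentences $\exists x(\phi_1\wedge\ldots\wedge\phi_k)$, where $k\in\omega$ and $\phi_i\in p$, is almost true, then $p(\num{b})$ is almost true for some $b$.
\end{enumerate}
\end{theorem}

The assumption on $I$ means that for every $d>I$ there is $d'>I$ with $d-d'$ positive and nonstandard.

\begin{proof}[Proof of necessity]
Let $T'\supseteq T$ be full. We claim that a small set $\Sigma$ is almost true iff $\Sigma\res d\subseteq T'$ for some $d>I$.

Let $(\sigma_n)$ enumerate a small subset of $T'$, and let $S$ be small. By Corollary \ref{cor_full}, $\set{s\in S}{\sigma_s\notin T'}$ is small. Its elements are nonstandard, so it has a nonstandard lower bound. Thus small subsets of $T'$ are almost true, which gives the implication from right to left.

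If there is no such $d$, then by Corollary \ref{cor_full} there is a coded sequence of sentences $\sigma_k\in\Sigma\setminus T'$ with $\sd(\sigma_k)\leq d_k$. Their negations form an almost true set. If $\Sigma$ were almost true, then for some nonstandard $k$ with $\sd(\sigma_k)\leq d_k\in I$ we would have both $T\sigma_k$ and $T\neg\sigma_k$. This proves the claim.

Condition (a) follows at once. For $p$ as in (b), apply the claim to the set of existential sentences to obtain $d$. Take $d'>I$ at a nonstandard distance below $d$. Then $p\res d'$ is finitely satisfiable under $T'$, so some $b$ realises it. By the claim, $p(\num{b})$ is almost true.
\end{proof}

For a set $\Theta$ of $\La_F$-sentences, let $\Theta_{\leq d}$ consist of its members which mention only symbols $P_\phi$ with $\sd(\phi)\leq d$. The proof of sufficiency rests on the following lemma.

\begin{lemma}\label{lem_almost}
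Assume (a) and (b), with $I$ not of the form $a-\omega$.
\begin{enumerate}
\item For every coded sequence of sentences $(\sigma_n)$ there is $b$ such that for almost all $n$, $\sd(\sigma_n)\in I$ implies $T\sigma_n\equiv n\in b$.
\item If $\Theta$ is a small theory in a small language and $\Theta^\sharp$ is almost true, then $\Theta_{\leq d}+\ElDiag(M)+\Ax$ is consistent for some $d>I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, apply (b) to the formulae $\num{n}\in x\equiv\sigma_n$. Its hypothesis holds by (a).

Suppose that the second part fails. Let $F$ be the set of formulae indexing the relation symbols of the language. By Lemma \ref{lem_ev}, each $\Theta_{\leq d}$ with $d>I$ is inconsistent with the small theory $W$ consisting of $\Ax(F)$ and the part of $\ElDiag(M)$ in this language. Given $k\in\omega$, take $d>I$ at a nonstandard distance below $d_k$. We get $\theta_{k,1},\ldots,\theta_{k,r_k}\in\Theta$, jointly inconsistent with $W$, such that the sentences
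\[ \chi_{k,0}=(0=0),\qquad \chi_{k,j+1}=\chi_{k,j}\wedge\theta^\sharp_{k,j+1} \]
satisfy $\sd(\chi_{k,r_k})\leq d_k$. Such data can be found by a search computable from a member of $\SSy(M)$, so we may take them to be coded. For $j>r_k$, put $\theta_{k,j}=\theta_{k,r_k}$.

Apply the first part to the $\chi_{k,j}$, indexed by pairs, to get $b$. Let $j(k)$ be the largest $j\leq r_k$ such that $j=0$ or $\langle k,j\rangle\in b$. For standard $k$, the sentence $\neg\chi_{k,r_k}$ is valid. Hence, for almost all $k$, each of the following holds provided that the sentence concerned has depth in $I$:
\begin{itemize}
\item $T\neg\chi_{k,r_k}$;
\item $T\theta^\sharp_{k,j(k)+1}$;
\item $T\chi_{k,j}\equiv\langle k,j\rangle\in b$, for $j=j(k)$ and for $j=j(k)+1$.
\end{itemize}
Choose such a $k$ nonstandard, and so small that the recursion equations hold and $\sd(\chi_{k,r_k})\leq d_k\in I$. Then $\chi_{k,j(k)}$ is true, so $j(k)<r_k$. It follows that $\chi_{k,j(k)+1}$ has depth in $I$ and is true. Thus $\langle k,j(k)+1\rangle\in b$, contrary to the choice of $j(k)$.
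\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{th_exceptional}]
Call $\Theta$ a \df{condition} if it is a small, maximal consistent theory in a small language $\La\subseteq\La_F$, it contains $\Ax(F)$, and $\Theta^\sharp$ is almost true. By (a), $\Th(M)$ is a condition. We show that a condition $\Theta$ can be extended in two ways.

\emph{Enlarging the language.} Let $\La'\supseteq\La$ be a small language with relation symbols indexed by $F'$. By Lemma \ref{lem_almost}, there is a small $\Xi$ which contains $\theta$ or $\neg\theta$ for each $\La'$-sentence $\theta$, with $\Xi^\sharp$ almost true. By the same lemma, $(\Theta\cup\Xi)_{\leq d}$ is consistent with $\ElDiag(M)+\Ax$ for some $d>I$. So $\Xi_{\leq d}$ is maximal consistent in its language. It contains $\Theta_{\leq d}$, $\Ax(F'\res d)$, and the $\La'$-part of $\ElDiag(M)$.

By Robinson's theorem, $\Theta\cup\Xi_{\leq d}$ is consistent. It remains so when we add $\ElDiag(M)$, since the other constants can be quantified out. The resulting theory proves $\Ax(F\cup (F'\res d))$, because the missing regularity axioms concern formulae of different depths. By Lemma \ref{lem_ev}, $\Theta\cup\Xi_{\leq d}\cup\Ax(F')$ is consistent. Let $\Theta'$ be a small completion of it in $\La'$. Then $\Theta'_{\leq d}=\Xi_{\leq d}$, and the other members of $\Theta'$ have translations of depth above $d$. So $\Theta'$ is a condition.

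\emph{Adding a witness.} Let $\exists x\theta\in\Theta$, and let $p(x)$ be a small complete $\La$-type containing $\Theta$ and $\theta(x)$. Existential closures of finite conjunctions from $p$ belong to $\Theta$. So, by (b), $p(b)^\sharp$ is almost true for some $b$. If $b$ is not named in $\La$, then $p(b)$ is a condition in the language with this new constant. If $b$ is named in $\La$, then $p$ contains $x=b$, as otherwise $\num{b}\neq\num{b}$ would be true. In that case $p(b)=\Theta$. Either way, some condition contains $\Theta$ and $\theta(b)$.

Since $M$ is countable, there is a chain of conditions whose union is a complete $\La_{F_M}$-theory with witnesses among the constants. It contains $\Ax$. It also contains $\Th(M_T)$, since the translations of its $\La_{F_I}$-sentences belong to $T$. Its canonical model is thus an expansion of $M_T$ satisfying $\Ax$.
\end{proof}

We do not know a criterion for exceptional cuts of the form $a-\omega$. There the argument breaks down, because no $d>I$ is at a nonstandard distance below $a$.

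\section{Appendix}

Here we prove Lemmas \ref{lem_ev} and \ref{lem_henkin} and the second claim of Proposition \ref{prop_fail}. For the last of these we need Lemma \ref{lem_ev} in a more general form. If $R$ is a set of shapes, let $\Ax^R(G)$ be $\Ax(G)$ without the compositional axioms of formulae with shape in $R$. Lemma \ref{lem_ev} is the case $R=\emptyset$ of the following.

\begin{lemma*}
Let $G$ be a set of finitary formulae which contains the direct subformulae of each of its members with shape outside $R$. Every $\La_G$-theory consistent with $\ElDiag(M)+\Ax^R(G)$ is consistent with $\ElDiag(M)+\Ax^R(F_M)$.
\end{lemma*}

\begin{proof}
Let $N$ be a model of $\ElDiag(M)+\Ax^R(G)$. By compactness, it is enough to expand $N$ to a model of a given finite $\Gamma\subseteq\Ax^R(F_M)$. Let $Z$ be the finite set of depths of the formulae whose compositional axioms are in $\Gamma$. Assign to each sentence $\sigma$ of $N$ a truth value $V(\sigma)$ by the first applicable clause.
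\begin{enumerate}
\item If $\sigma\approx\phi(\num{\bar a})$ for some $\phi\in G$ and $\bar a\in N$, use the value of $P_\phi(\bar a)$.
\item If $\sd(\sigma)\in Z$, compute $V(\sigma)$ by the compositional clause for $\sigma$.
\item Otherwise, $\sigma$ is false.
\end{enumerate}
The first clause is unambiguous by the regularity axioms for $G$. The definition is a recursion on the number of elements of $Z$ not exceeding $\sd(\sigma)$. If $\sigma\approx\tau$, then they have the same main symbol, and the corresponding instances of their direct subformulae are again related by $\approx$. So, by the same recursion, $V$ respects $\approx$.

Interpret each $P_\psi(\bar a)$ as $V(\psi(\num{\bar a}))$. This expands $N$ and satisfies all regularity axioms. Let $\sigma$ be an instance of a formula whose compositional axiom is in $\Gamma$. If $\sigma$ falls under the second clause, then $V$ is compositional at $\sigma$ by definition. If it falls under the first, then $\phi$ has the shape of $\sigma$, which is outside $R$. So the direct subformulae of $\phi$ are in $G$, and the compositional axiom of $\phi$ shows that $V$ is compositional at $\sigma$.
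\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_henkin}]
The theory $W=\Th(\M)+\Ax$ is consistent by Lemma \ref{lem_ev}. We claim that if $\theta(x)$ is an $\La_E$-formula and $W+\exists x\theta$ is consistent, then $W+\theta(b)$ is consistent for some $b\in M$.

Let $F$ be the closure of the set of those $\phi$ for which $P_\phi$ occurs in $\theta$. Fix a small language $\La\subseteq\La_F$ containing $\theta$. Let $p(x)$ be the small set of $\La$-consequences of $\Ax(F)+\theta(x)$. Since $\Th(\M)$ is complete, $p\cap\La_D$ is finitely satisfiable in $\M$. By $(*)$, some $b$ realises it.

If $\Ax(F)+\theta(x)$ were inconsistent with $\Th(\M)+(x=b)$, Craig's interpolation theorem would give a formula in $p\cap\La_D$ which is false of $b$. So $\Th(\M)+\Ax(F)+\theta(b)$ is consistent. This theory proves $\Ax(D\cup F)$, because members of $D$ and of $F\setminus D$ have different shapes. The claim follows by Lemma \ref{lem_ev}.

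Now start with the given sentence, if there is one, and build an increasing sequence of finite sets consistent with $W$. Decide each $\La_E$-sentence in turn, and use the claim to give each accepted existential sentence a witness in $M$. The union is a complete Henkin theory containing $\Th(\M)+\Ax(E)$. Its canonical model is the required expansion.
\end{proof}

\begin{proof}[Proof of the second claim of Proposition \ref{prop_fail}]
We approximate $T$ by theories which may violate compositionality above $I$. Let $\La$ be a small language whose relation symbols are indexed by $F=\set{\phi_l}{l\in\omega}$. Call a small complete $\La$-theory $\Theta$ \df{admissible} if it is consistent with $\ElDiag(M)$ and contains $\Ax^R(F)$, where $R$ is a set of shapes with depths outside $I$ such that
\[ \set{l}{\textnormal{the shape of }\phi_l\textnormal{ is in }R}\in\SSy(M). \]

\emph{The initial theory.} Choose a nonstandard $e$ such that $(d_k)$ decreases strictly up to $e$ and $d_e>e+3$. Let $S\subseteq[0,e]$ be small with arbitrarily small nonstandard elements. For $k\leq e$, let $\xi_k$ be obtained from $\neg(\eta_m\vee\neg\eta_m)$, where $m=d_k-k-3$, by $k$ applications of $\psi\mapsto\psi\vee\psi$. It has depth $d_k$, and $\neg\xi_k$ is valid for standard $k$.

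Let $F$ be the closure of $\set{\xi_k}{k\in S}$, and let $R$ consist of its members which are not disjunctions. They arise only from standard $k$, so their depths lie outside $I$. Hence, in a small language for $F$, the theory of $M$ with all $P_\sigma$ declared true is admissible.

\emph{Realising types.} If $\Theta$ is admissible and $p(x)$ is a small set of $\La$-formulae consistent with $\Theta$, then some admissible theory contains $\Theta\cup p(b)$ for some $b$. Indeed, extend $\Theta\cup p$ to a small complete type, and let $b$ realise its arithmetical part.

\emph{Enlarging the language.} Let $\Theta$ be admissible, and let $\La'\supseteq\La$ be a small language with relation symbols indexed by $F'=\set{\phi'_m}{m\in\omega}$. We find an admissible $\La'$-theory containing all $\La_{F_I}$-sentences of $\Theta$.

A path from $\phi_l$ is a finite sequence which starts with $\phi_l$ and in which each further term is a direct subformula of the previous one. Call it bad if its last term has shape in $R$. The terms of a bad path have distinct shapes, with depths outside $I$. Discard $l$ if some bad path from $\phi_l$ has at most $l$ terms. For each bad path from $\phi_l$ with more than $l$ terms, put into $R'$ that shape on the path whose first appearance among the shapes of $\phi'_0,\phi'_1,\ldots$ is latest.

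A shape which first appears at $m$ can be selected only by a path with at most $m+1$ terms, and so with $l\leq m$. There are finitely many such paths. Thus the set of $m$ for which $\phi'_m$ has shape in $R'$ belongs to $\SSy(M)$. So does the set of discarded indices.

Let $G$ be the set of last terms of those paths from undiscarded $\phi_l$ in which no earlier term has shape in $R'$. It is small and contains $F\res I$. If $\phi\in G$ has shape outside $R'$, then a path witnessing $\phi \in G$ cannot be bad. So the compositional axiom of $\phi$ is in $\Theta$, and its direct subformulae are in $G$. By the lemma above, $\Theta\cap\La_G$ is consistent with $\Ax^{R'}(F')$ together with the $\La'$-part of $\ElDiag(M)$. Any small completion of their union is as required.

\emph{The construction.} Starting from the initial theory, alternate the two operations $\omega$ times. Make sure that every symbol is eventually added and that every accepted existential $\La_{F_I}$-sentence receives a witness. Also, for every coded sequence $(\psi_n(x))$, add the symbols $P_{\psi_n}$ at some stage and realise the type
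\[ \set{\exists yP_{\psi_n}(y)\rightarrow P_{\psi_n}(x_n)}{n\in\omega}, \]
where $x_n$ is the $n$-th term of $x$. This type is consistent with every admissible theory, since $\PA$ codes finite sequences. The $\La_{F_I}$-parts of the theories increase, and their union is a complete Henkin theory containing $\ElDiag(M)+\Ax(F_I)$. It yields a truth predicate $T$ on $I$ which has coded witnesses and contains $\xi_k$ for all nonstandard $k\in S$.

If $T'\supseteq T$ were full, then $S\setminus\omega=\set{k\in S}{T'\xi_k}$ would be small by Corollary \ref{cor_full}. It would then have a nonstandard lower bound, contrary to the choice of $S$.
\end{proof}

\end{document}
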